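\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\title{Rigidity of the Duality Defects of the Monster CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Shao found a Kramers-Wannier defect $\cN$ in the Monster CFT and observed that it extends the Monster group to a larger tensor category. We prove that the category generated by $\cN$ and the Monster is infinite, grows exponentially, and has Kazhdan's property (T). The only local operators that it preserves are the Virasoro descendants of the identity. More precisely, the average of $\widehat\cN/\sqrt2$ over its Monster conjugates has norm at most $19/28$ on the non-vacuum Virasoro primaries, whatever their weight. The gap comes from a triality fusion rule and from the eigenvalue $5/47$ of a graph on the $2A$ involutions. As an application, the normalized defect McKay-Thompson series of a long random product of duality defects converges almost surely to the Virasoro vacuum character.
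\end{abstract}

\tableofcontents

\section{Introduction}

The Monster CFT $V=V^\natural$ \cite{FLM} is a holomorphic CFT of central charge 24 whose symmetry group is the Monster $\bM$. Lin and Shao \cite{LS} showed that it also has a non-invertible topological line $\cN$, which forms an Ising category with a $2A$ involution. They computed the partition function twisted by $\cN$ and called it a defect McKay-Thompson series. They also noted that $\cN$ fails to commute with $\bM$, so that the two generate a larger category. The structure of that category was left open, and it is the subject of this paper.

\subsubsection*{Finite and Infinite Categories of Lines}

Many more lines of $V$ have been found since. Fosbinder-Elkins and Harvey \cite{FH} obtained examples from the commutant pairs of \cite{BHLLR}. Volpato \cite{V1} treated the duality defects of all non-anomalous Fricke elements. Honda, Kaidi and Orii \cite{HKO} and Volpato \cite{V2} constructed lines from parafermion subalgebras.

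Each of these constructions concerns a \emph{finite} category of lines. Finite categories correspond to subalgebras of finite index \cite{Bis,Ray,GR} and can be studied with the tools of rational CFT. Much less is known about categories that preserve only a non-rational algebra, which may have infinitely many simple lines \cite{V1,V2}. The available results concern mainly torus models, or use supersymmetry, as for the Conway module \cite{AGHV}.

\subsubsection*{The Category Generated by the Duality Defect}

Let $\cC$ be the tensor category generated by $\bM$ and $\cN$. The Monster conjugates $\cN_a$ of $\cN$ are labeled by a set $\cI$ in bijection with the class $2A$. Let $\Vir\subset V$ be the Virasoro vacuum module. Our main results are the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{The category $\cC$ has infinitely many simple lines and has Kazhdan's property (T). The products of $\ell$ lines $\cN_a$ contain at least $(392/361)^\ell$ distinct simple lines in total.}

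\medskip
\noindent\textbf{Theorem 2.} \emph{For every $\phi\in V$ orthogonal to $\Vir$, of any conformal weight,}
\begin{equation}\label{main}
\boxed{\ \Big\|\frac1{|\cI|}\sum_{a\in\cI}\widehat\cN_a\,\phi\Big\|\le \frac{19}{28}\,\sqrt2\,\|\phi\|\ .}
\end{equation}
\emph{In particular, the local operators with $\widehat\cN_a\phi=\sqrt2\,\phi$ for all $a$ are exactly those in $\Vir$.}
\medskip

Property (T) for tensor categories was defined by Popa and Vaes \cite{PV}; see also \cite{NY}. It says that an admissible representation of the fusion algebra with almost invariant vectors has an invariant vector. Known infinite examples come from Kazhdan groups, from quantum groups of higher rank \cite{Ara,PV}, and from triangle presentations \cite{VV}. Here it arises from adjoining one Ising line to a finite group.

We prove the gap by the local-to-global method of Garland and \.Zuk \cite{Gar,Zuk}, in the form of an inequality $\Delta^2\ge\epsilon\Delta$ as in \cite{Oza}. Vaes and Valvekens \cite{VV} gave a general criterion of this type for tensor categories, which needs more data than the fusion rules. Our argument uses only the Ising fusion rules and one further rule, $\cN_a\times\cN_b=\cN_b\times\cN_c$. It works provided that a certain graph has second eigenvalue below $1/4$. For the Monster this eigenvalue is $5/47$.

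\subsubsection*{Defect McKay-Thompson Series of Long Products}

For a word $w=(a_1,\dots,a_\ell)$ in $\cI$, the line $\cN_{a_1}\times\cdots\times\cN_{a_\ell}$ has quantum dimension $2^{\ell/2}$ and defect McKay-Thompson series
\begin{equation}
Z^w(\tau)=\Tr_V\big[\widehat\cN_{a_1}\cdots\widehat\cN_{a_\ell}\,q^{L_0-1}\big]\,.
\end{equation}
Write $J=j-744$ and $\chi_{\rm vac}(\tau)=q^{-1}\prod_{m\ge2}(1-q^m)^{-1}$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $a_1,a_2,\dots$ be independent and uniform in $\cI$, and let $w_\ell=(a_1,\dots,a_\ell)$. Then}
\begin{equation}\label{random}
\E\,\big|2^{-\ell/2}Z^{w_\ell}(\tau)-\chi_{\rm vac}(\tau)\big|^2\le\Big(\frac{19}{28}\Big)^{\ell}J(i\,{\rm Im}\,\tau)^2\,.
\end{equation}
\emph{Almost surely, $2^{-\ell/2}Z^{w_\ell}\to\chi_{\rm vac}$ locally uniformly on the upper half-plane.}

\section{Ising Vectors and Topological Lines}

This section collects the known results that we use.

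\subsection{Ising Vectors}

Let $V_h$ be the weight $h$ subspace of $V$, and let $\omega$ be the conformal vector. An \emph{Ising vector} is a weight 2 vector $a$ that generates the simple Virasoro algebra of central charge $\frac12$. A vertex operator algebra containing $a$ splits into three isotypic sectors, of Ising weight $0$, $\frac12$ and $\frac1{16}$.

\begin{itemize}
\item[(I1)] The map $\eta_a$ equal to $1,1,-1$ on the three sectors is an automorphism. The map $\sigma_a$ equal to $1,-1$ on the first two sectors is an automorphism of the $\eta_a$-fixed subalgebra \cite{Miy}.
\item[(I2)] The map $a\mapsto\eta_a$ is an $\bM$-equivariant bijection from the set $\cI$ of Ising vectors of $V$ to the class $2A$ \cite{Con,Miy,Hoe2}.
\item[(I3)] We have $\langle a,a\rangle=\langle a,\omega\rangle=\frac14$. If $\eta_a\eta_b=\eta_c$, then $\langle a,b\rangle=\frac1{32}$ and $a_{(1)}b=\frac14(a+b-c)$ \cite{Con,Miy}.
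\end{itemize}

We call $\{a,b,c\}\subset\cI$ a \emph{triangle} if $\eta_a\eta_b=\eta_c$. Triangles correspond to Klein four-groups whose involutions all lie in $2A$. Since $\bM$ is simple, the $\eta_a$ generate it.

The duality defect acts on the three sectors by $\sqrt2,-\sqrt2,0$ \cite{LS}. We normalize it as
\begin{equation}
n_a=\frac{\widehat\cN_a}{\sqrt2}=\sigma_a\,\frac{1+\eta_a}2\,.
\end{equation}
This operator is self-adjoint. Its fixed space $W_a$ is the tensor product of the Ising vacuum module and H\"ohn's Baby Monster VOA \cite{Hoe1}. In particular $\Vir\subset W_a$.

\subsection{Lines and Subalgebras}

Theorems 2 and 3 concern only the operators $n_a$. For Theorem 1 we need a definition of the lines themselves, and we take it from the theory of conformal nets.

The moonshine module generates a holomorphic conformal net, and its unitary subalgebras correspond to subnets \cite{KL,CKLW}. This gives a multiplicative index, with $[W:W^G]=|G|$ for a finite group $G$ of unitary automorphisms of $W$ \cite{Xu}. Fix an interval. The finite-index endomorphisms of its von Neumann algebra form a rigid C*-tensor category, in which fusion is composition. For $W\subset V$ of finite index, let $\cC_W$ be the full subcategory generated by the $\alpha$-inductions, with a fixed choice of braiding, of the representations of $W$. Its objects are the lines that preserve $W$. Induction preserves the quantum dimension $d$, and the following facts are standard.

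\begin{itemize}
\item[(D1)] $\cC_W$ is a unitary fusion category, and $\sum d(\cL)^2=[V:W]$, summed over its simple lines \cite{BEK,Bis}.
\item[(D2)] The map $W'\mapsto\cC_{W'}$ is an inclusion-reversing isomorphism from the lattice of unitary subalgebras $W\subset W'\subset V$ to the lattice of fusion subcategories of $\cC_W$ \cite{Bis,DMNO}.
\item[(D3)] For $G\le\bM$, the simple lines of $\cC_{V^G}$ are the elements of $G$, fusing by the group law. Conjugation by the line $g$ takes $\cC_W$ to $\cC_{gW}$ \cite{Mue}.
\end{itemize}

The subalgebra $W_a=(V^{\eta_a})^{\sigma_a}$ has index 4. The category $\cC_{W_a}$ contains $1$, $\eta_a$, and the line $\cN_a$ of dimension $\sqrt2$ induced from the Ising module of weight $\frac1{16}$. By (D1) there are no other simple lines. This is the Ising category of \cite{LS}, with
\begin{equation}\label{ising}
\overline{\cN}_a=\cN_a\,,\qquad \cN_a\times\cN_a=1+\eta_a\,,\qquad \eta_a\times\cN_a=\cN_a\times\eta_a=\cN_a\,.
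\end{equation}

We define $\cC$ as the category generated by $\bM$ and one $\cN_a$ under fusion, direct sums and subobjects. By (D3) it contains every $\cN_a$. By \eqref{ising}, every simple line of $\cC$ occurs in a product of lines $\cN_a$.

\section{The Triality Fusion Rule}

Fix a triangle $\{a,b,c\}$, in any order, and let $E=\{1,\eta_a,\eta_b,\eta_c\}$.

\subsection{Action on Local Operators}

Since $E$ is abelian, (I2) shows that it fixes $a$, $b$ and $c$. It therefore commutes with $n_a,n_b,n_c$, and $\sigma_a,\sigma_b,\sigma_c$ restrict to automorphisms of $V^E$.

By (I3), the vectors $a$, $\,b+c-\frac14a$ and $b-c$ are eigenvectors of $a_{(1)}$ with eigenvalues $2$, $0$ and $\frac12$. Hence $\sigma_a$ fixes $a$ and exchanges $b$ with $c$. As $\sigma_a$ is an automorphism, we get $\sigma_a\sigma_b\sigma_a=\sigma_c$ on $V^E$, and likewise for the other orderings. The three involutions are thus the transpositions of a group $S_3\le{\rm Aut}(V^E)$. This is an instance of Miyamoto's 3-transposition property \cite{Miy}.

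The product $n_an_b$ equals $\sigma_a\sigma_b$ on $V^E$ and vanishes on the orthogonal complement. Therefore
\begin{equation}\label{optri}
n_an_b=n_bn_c\qquad\text{on }V\,.
\end{equation}

\subsection{Fusion of the Lines}

The same relation for the lines follows by counting dimensions. The subalgebra $W=(V^E)^{S_3}$ has index 24 and lies in $W_a$, $W_b$ and $W_c$. So $\cC_W$ has global dimension 24 and contains all three Ising categories. Write $(\cL,\cL')=\dim{\rm Hom}(\cL,\cL')$, and let $x\neq y$ range over $\{a,b,c\}$.

The four invertible lines in $E$ contribute 4 to the global dimension. For each $x$, the simple lines $\cN_x$ and $\eta_y\cN_x$ are distinct, because $(\eta_y\cN_x,\cN_x)=(\eta_y,1+\eta_x)=0$. Both satisfy $\overline\cL\times\cL=1+\eta_x$, so different $x$ give different lines. These six lines contribute 12.

Each product $\cN_x\cN_y$ has dimension 2. It is simple, because
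\begin{equation}
(\cN_x\cN_y,\cN_x\cN_y)=(1+\eta_x,1+\eta_y)=1\,.
\end{equation}
Only $24-4-12=8$ units of global dimension remain, so these products take at most two values. Now
\begin{equation}
(\cN_a\cN_b,\cN_a\cN_c)=(\cN_b+\eta_a\cN_b,\cN_c)=0\,.
\end{equation}
Exchanging $a$ with $c$ and taking duals gives $(\cN_b\cN_c,\cN_a\cN_c)=0$. Thus $\cN_a\cN_b$ and $\cN_b\cN_c$ both differ from $\cN_a\cN_c$, and they must coincide:
\begin{equation}\label{tri}
\boxed{\ \cN_a\times\cN_b=\cN_b\times\cN_c\ .}
\end{equation}
This product is a triality defect. Such defects have been studied in other theories in \cite{TW,LSZ}.

\section{The Spectral Gap}\label{sec:gap}

In this section $\{n_a\}_{a\in\cI}$ is \emph{any} family of bounded operators on a Hilbert space such that
\begin{equation}\label{rel}
n_a^\dagger=n_a\,,\qquad n_a^3=n_a\,,\qquad n_an_b=n_bn_c\quad\text{for every ordered triangle }(a,b,c)\,.
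\end{equation}
By \eqref{optri}, the defect operators on $V$ form such a family. By \eqref{ising} and \eqref{tri}, so do the elements $\cN_a/\sqrt2$ in any $*$-representation of the fusion algebra of $\cC$. We write $\E$ for a uniform average and set
\begin{equation}
K=\E_a\,n_a\,,\qquad x_a=1-n_a\ge0\,,\qquad \Delta=\E_a\,x_a=1-K\,.
\end{equation}

\subsection{One Triangle}

For a triangle put $s=x_a+x_b+x_c$ and $r=x_a^2+x_b^2+x_c^2$. We claim that for every $\mu\ge0$,
\begin{equation}\label{local}
s^2-(1+2\mu)\,r-(1-4\mu)\,s\ \ge\ 0\,.
\end{equation}

Let $p_a=n_a^2$, which is a projection, and let $t=n_an_b=n_bn_c=n_cn_a$. Then
\begin{equation}
p_ap_b=n_a(n_cn_a)n_b=t^\dagger t\,,\qquad n_ap_b=n_cn_an_b=p_cn_a\,.
\end{equation}
The first identity and its cyclic permutations show that $p_a,p_b,p_c$ commute, and that their pairwise products all equal one projection $Q$. The second identity and its permutations show that $Q=p_bp_c$ commutes with $n_a$, and likewise with $n_b$ and $n_c$. We check \eqref{local} on the range and on the kernel of $Q$.

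On the range of $Q$, the operators $n_a,n_b,n_c$ are the transpositions in a unitary representation of $S_3$. Their sum has eigenvalues in $\{3,0,-3\}$, so $s$ has eigenvalues in $\{0,3,6\}$. Also $r=2s$. The left side of \eqref{local} is then $s(s-3)\ge0$.

On the kernel of $Q$, the projections $p_a,p_b,p_c$ are mutually orthogonal. Hence $x_a,x_b,x_c$ commute. Up to order, their joint eigenvalues are $(0,1,1)$, $(1,1,1)$ or $(2,1,1)$. The left side of \eqref{local} is respectively $4\mu$, $3+6\mu$ or $6+4\mu$. This proves the claim.

\subsection{Averaging over Triangles}

Define a graph on $\cI$ by $a\sim b$ if $\eta_a\eta_b\in2A$. It is regular, and each edge lies in exactly one triangle in our sense. The operator $s^2-r$ is the sum of $x_ax_b$ over the six oriented edges of a triangle. Averaging \eqref{local} over all triangles and dividing by 6 gives
\begin{equation}\label{lower}
\E_{a\sim b}\,x_ax_b-\mu\,\E_a\,x_a^2\ \ge\ \big(\tfrac12-2\mu\big)\Delta\,.
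\end{equation}

Now take $\mu=5/47$. Appendix~\ref{app:graph} shows that this is the largest eigenvalue of the normalized adjacency operator on functions of mean zero. For a vector $\xi$, apply this bound to the vector-valued function $a\mapsto x_a\xi-\Delta\xi$. The result is
\begin{equation}\label{upper}
\E_{a\sim b}\,x_ax_b-\Delta^2\ \le\ \mu\,\big(\E_a\,x_a^2-\Delta^2\big)\,.
\end{equation}
Combining \eqref{lower} and \eqref{upper},
\begin{equation}
\Delta^2\ \ge\ \frac{\frac12-2\mu}{1-\mu}\,\Delta=\frac9{28}\,\Delta\,.
\end{equation}
So $\Delta$ has no spectrum in $(0,\frac9{28})$. The relations \eqref{rel} are unchanged when all the $n_a$ change sign, so the same holds for $1+K$. We conclude that
\begin{equation}\label{gap}
\boxed{\ {\rm spec}(K)\subset\{-1\}\cup\Big[-\frac{19}{28},\frac{19}{28}\Big]\cup\{1\}\ .}
\end{equation}
Since $1\mp n_a\ge0$, the two extreme eigenspaces are easy to describe:
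\begin{equation}\label{extreme}
K\xi=\pm\xi\quad\Longleftrightarrow\quad n_a\xi=\pm\xi\ \text{ for all }a\in\cI\,.
\end{equation}

\section{The Preserved Chiral Algebra}

We return to the operators $n_a$ on $V$. To identify the eigenspaces \eqref{extreme} we use the Leech lattice $\Lambda$.

\subsection{Duality Defects as Reflections}\label{sec:refl}

Let $F$ be the vacuum Fock space of 24 chiral bosons. For a sublattice $\Gamma\subset\Lambda$, write $V_\Gamma=\bigoplus_{\lambda\in\Gamma}F\otimes e^\lambda$, and let $V_\Gamma^+$ be its even part under the standard lift $\theta$ of $-1$. In the construction of \cite{FLM}, $V_\Lambda^+\subset V$ is the fixed subalgebra of a $2B$ involution, and $V_{2\Lambda}^+$ is the fixed subalgebra of $2^{1+24}\le\bM$. In particular $V^{\bM}\subset V_{2\Lambda}^+$.

Every $\alpha\in\Lambda$ of norm 4 gives an Ising vector \cite{DMZ}
\begin{equation}
a(\alpha)=\tfrac1{16}\,\alpha(-1)^2+\tfrac14\,(e^\alpha+\theta e^\alpha)\in V_\Lambda^+\,.
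\end{equation}
Apply (I1) to $a(\alpha)$ inside $V_\Lambda$. Its zero mode acts on the currents by $v\mapsto\frac18\langle\alpha,v\rangle\alpha$, with eigenvalue $\frac12$ on $\alpha$ and $0$ on $\alpha^\perp$. So $\eta_{a(\alpha)}$ fixes the currents, and $\sigma_{a(\alpha)}$ acts on them by the reflection
\begin{equation}
r_\alpha(v)=v-\tfrac12\langle\alpha,v\rangle\,\alpha\,.
\end{equation}
An involution that fixes the currents acts on $V_\Lambda$ through a character $\Lambda\to\{\pm1\}$, and hence trivially on $V_{2\Lambda}$. Thus $\sigma_{a(\alpha)}$ is defined on $V_{2\Lambda}$, and its action on the currents gives
\begin{equation}\label{reflect}
\sigma_{a(\alpha)}\big|_F=r_\alpha\,,\qquad \sigma_{a(\alpha)}(F\otimes e^\lambda)=F\otimes e^{r_\alpha\lambda}\quad(\lambda\in2\Lambda)\,.
\end{equation}
It commutes with $\theta$, and it agrees with $n_{a(\alpha)}$ on $V_{2\Lambda}^+$.

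The reflections $r_\alpha$ generate a dense subgroup of $O(24)$. To see this, choose $\alpha,\beta$ of norm 4 with $\langle\alpha,\beta\rangle=1$. On the plane they span, $r_\alpha r_\beta$ is a rotation with trace $-7/4$. This is not an algebraic integer, so the rotation has infinite order. The closure of the group therefore has a nonzero Lie algebra, which is invariant under $Co_0={\rm Aut}(\Lambda)$. But $\mathfrak{so}(24)$ is the irreducible representation $\mathbf{276}$ of $Co_0$ \cite{ATLAS}. The closure thus contains $SO(24)$, as well as a reflection.

\subsection{Reduction to the Virasoro Algebra}

We now prove the following statement:
\begin{equation}\label{stable}
\boxed{\ \text{If a subspace }U\subset V_h^{\bM}\text{ is stable under every }n_a,\text{ then }U\subset\Vir\,.}
\end{equation}

Since $U\subset V_{2\Lambda}^+$, we can consider the finite set of charges $\lambda$ that occur in vectors of $U$. By \eqref{reflect} it is stable under every $r_\alpha$, hence under $O(24)$. It therefore contains no nonzero vector. So $U\subset F$, and by \eqref{reflect} and density, $U$ is stable under $O(24)$.

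Next we use the triality automorphism of Frenkel, Lepowsky and Meurman, in the following form \cite[Chapters 11 and 12]{FLM}, \cite{DGM}. There are orthogonal vectors $\beta_1,\dots,\beta_{24}$ of norm 2 such that $\Lambda$ contains $\Gamma_0=\{\sum m_i\beta_i: m_i\in\mathbb Z,\ \sum m_i\text{ even}\}$. The algebra $V_{\Gamma_0}^+$ is then a subalgebra both of $V$ and of $\bigotimes_iV_{\mathbb Z\beta_i}=SU(2)_1^{\otimes24}$. Some element of $\bM$ preserves $V_{\Gamma_0}^+$ and acts on it as the rotation that exchanges $J^3_i$ with $J^1_i$ in every factor. Here $J_i^3$ is the current along $\beta_i$.

A vector of $U$ has charge zero, so it is killed by the zero modes of all the $J^3_i$. It is Monster invariant, so it is also killed by the zero modes of all the $J^1_i$. It is therefore invariant under $SO(3)^{24}$. The $SO(3)$ invariants in $SU(2)_1$ form the Virasoro vacuum module of central charge 1 \cite{DG}. Hence
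\begin{equation}
U\subset\Vir_{\beta_1}\otimes\cdots\otimes\Vir_{\beta_{24}}\subset\Vir_{\beta_1}\otimes F_{\beta_1^\perp}\,.
\end{equation}
Here $\Vir_u$ is generated by the stress tensor of the boson in the direction $u$, and $F_{u^\perp}$ is the Fock space of the other 23 bosons.

Because $U$ is stable under $O(24)$, it lies in $\Vir_u\otimes F_{u^\perp}$ for \emph{every} unit vector $u$. Appendix~\ref{app:boson} shows that
\begin{equation}\label{boson}
\bigcap_u\ \Vir_u\otimes F_{u^\perp}=\Vir\,,
\end{equation}
which completes the proof of \eqref{stable}.

\subsection{Infinitely Many Simple Lines}\label{sec:inf}

Call a sublattice $\Gamma\subset2\Lambda$ \emph{good} if its index is a power of 2 and $\cC_{V_\Gamma^+}\subset\cC$. For a sublattice of 2-power index, $V_\Gamma^+$ is reached from $V$ by repeatedly taking fixed points of involutions, and $[V:V_\Gamma^+]=2\,|\Lambda/\Gamma|$. The lattice $2\Lambda$ is good by (D3).

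Suppose $\Gamma$ is good, and put $a=a(\alpha)$ and $\Gamma'=\Gamma\cap r_\alpha\Gamma$. The index of $\Gamma'$ is a power of 2, since $2r_\alpha\Lambda\subset\Lambda$. By \eqref{reflect}, $\sigma_a$ preserves $V_{\Gamma'}^+$, and
\begin{equation}
V_\Gamma^+\cap W_a=(V_{\Gamma'}^+)^{\sigma_a}\,.
\end{equation}
This intersection has finite index. By (D2), its category is generated by $\cC_{V_\Gamma^+}$ and $\cC_{W_a}$, and it contains $\cC_{V_{\Gamma'}^+}$. So $\Gamma'$ is good.

If $\cC$ were finite, (D1) would bound the index of a good lattice. A good lattice of maximal index would then be preserved by every $r_\alpha$. This is impossible, since the $r_\alpha$ generate an infinite group. Hence $\cC$ has infinitely many simple lines.

\section{Property (T) and Defect McKay-Thompson Series}

\subsection{Property (T) and Exponential Growth}

The fusion algebra of $\cC$ has a universal C*-completion $C_u(\cC)$, in which $\|\cL\|\le d(\cL)$ and on which $d$ is a character. The category has property (T) if and only if $C_u(\cC)$ contains a nonzero projection $p$ with $\cL\,p=d(\cL)\,p$ for all simple $\cL$ \cite[Section 5]{PV}.

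Consider any $*$-representation with $\|\cL\|\le d(\cL)$, and a unit vector with $K\xi=\xi$. We claim that
\begin{equation}\label{inv}
\cL\,\xi=d(\cL)\,\xi\qquad\text{for every simple line }\cL\,.
\end{equation}
Decompose a product of duality defects as $\sum m_\cL\,\cL$. By \eqref{extreme} we have $\sum m_\cL\langle\xi,\cL\xi\rangle=\sum m_\cL\,d(\cL)$. The norm bound forces \eqref{inv} for each $\cL$ that occurs, and every simple line occurs in some product.

By \eqref{gap}, the spectral projection $p$ of $K$ at 1 is a continuous function of $K$, so it belongs to $C_u(\cC)$. It is nonzero because $d(K)=1$. By \eqref{inv} it satisfies $\cL p=d(\cL)p$. Thus $\cC$ has property (T).

For the growth, use the regular representation on the Hilbert space with orthonormal basis $\delta_\cL$ labeled by the simple lines. A vector obeying \eqref{inv} has components $\xi(\cL)=d(\cL)\,\xi(1)$. Since $d\ge1$, Section~\ref{sec:inf} shows that it vanishes. So 1 is not an eigenvalue of $K$. Neither is $-1$: the matrix entries of $K$ are nonnegative and $\|K\|\le1$, so $K\xi=-\xi$ would give $K|\xi|=|\xi|$. By \eqref{gap}, $\|K\|\le19/28$ in this representation.

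Write $K^\ell=\sum c_\cL\,\cL$, and let $s_\ell$ be the number of simple lines that appear. Each has $d(\cL)^2\le2^\ell$. The Cauchy-Schwarz inequality gives
\begin{equation}
1=\Big(\sum c_\cL\,d(\cL)\Big)^2\le\|K^\ell\delta_1\|^2\,2^\ell s_\ell\le\Big(\frac{361}{392}\Big)^\ell s_\ell\,.
\end{equation}
This completes the proof of Theorem 1.

\subsection{A Uniform Bound on Virasoro Primaries}

Let $U_h$ be the orthogonal complement of $\Vir\cap V_h$ in $V_h$. It is stable under every $n_a$. Suppose $\phi\in U_h$ and $K\phi=\pm\phi$. By \eqref{extreme}, $n_a\phi=\pm\phi$ for all $a$. Then $\eta_a\phi=(2n_a^2-1)\phi=\phi$, so $\phi$ is Monster invariant, and \eqref{stable} gives $\phi=0$. Now \eqref{gap} shows that $K$ has norm at most $19/28$ on every $U_h$. This proves Theorem 2.

Equivalently, if $\Pi$ is the orthogonal projection onto $\Vir$, then
\begin{equation}
\|K^\ell-\Pi\|\le(19/28)^\ell
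\end{equation}
on the whole Hilbert space. The Virasoro vacuum projector is thus a limit of averages of defect operators in the operator norm.

The bound also constrains the single defect $\widehat\cN$ of \cite{LS}. If $\phi$ is a Monster-invariant primary of positive weight and unit norm, then $\langle\phi,\widehat\cN\phi\rangle=\sqrt2\,\langle\phi,K\phi\rangle$. So its components with $\widehat\cN=+\sqrt2$ and $\widehat\cN=-\sqrt2$ each have squared norm at least $9/56$.

We do not claim that $19/28\approx0.679$ is optimal. On the irreducible representation $U_2=\mathbf{196883}$, the operator $K$ is a scalar. The multiplicities in \cite{LS} give its value as $(96256-4371)/196883\approx0.467$, and the best constant lies between these two numbers.

\subsection{Long Products of Duality Defects}

The relations \eqref{rel} are preserved by tensor products. They therefore hold for the operators $Y\mapsto n_aYn_a$ on ${\rm End}(U_h)$, with the Hilbert-Schmidt inner product. Let $K_2$ be the average of these operators.

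Suppose $K_2Y=\pm Y$. By \eqref{extreme}, $n_aYn_a=\pm Y$ for all $a$. It follows that $n_a^2Y=Y=Yn_a^2$ and $n_aY=\pm Yn_a$. The image of $Y$ thus consists of Monster-invariant vectors and is stable under every $n_a$. By \eqref{stable}, $Y=0$. Hence $\|K_2\|\le19/28$, and
\begin{equation}\label{second}
\E\,\big|\Tr_{U_h}(n_{a_1}\cdots n_{a_\ell})\big|^2=\Tr K_2^\ell\le(19/28)^\ell\,(\dim U_h)^2\,.
\end{equation}

For $y>0$ set
\begin{equation}
S_\ell(y)=\sum_{h\ge2}\big|\Tr_{U_h}(n_{a_1}\cdots n_{a_\ell})\big|\,e^{-2\pi y(h-1)}\,.
\end{equation}
Since $U_0=U_1=0$, we have $|2^{-\ell/2}Z^{w_\ell}(\tau)-\chi_{\rm vac}(\tau)|\le S_\ell(y)$ whenever ${\rm Im}\,\tau\ge y$. Minkowski's inequality and \eqref{second} give $\E\,S_\ell(y)^2\le(19/28)^\ell J(iy)^2$, which proves \eqref{random}. This bound is summable in $\ell$. So almost surely $S_\ell(y)\to0$ for all $y=1,\frac12,\frac13,\dots$, and Theorem 3 follows.

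\section{Summary and Outlook}

\subsubsection*{Summary}
\begin{itemize}
\item The three duality defects of a Klein four-group of $2A$ involutions obey $\cN_a\times\cN_b=\cN_b\times\cN_c$. This rule forces a spectral gap of at least $9/28$ in every $*$-representation of the fusion algebra.
\item The Monster and one duality defect generate an infinite category with property (T) and exponential growth.
\item This category preserves only the Virasoro algebra, and the quantitative bound \eqref{main} holds uniformly in the conformal weight.
\item The normalized defect McKay-Thompson series of a typical long product tends to the Virasoro vacuum character.
\end{itemize}

\subsubsection*{Open questions}
\begin{itemize}
\item We have not listed the simple lines of $\cC$, and we do not claim that $\cC$ contains every line of $V$. Which of the lines of \cite{FH,V1,HKO,V2} belong to it?
\item Is the norm of $K$ on $\Vir^\perp$ attained at weight 2, with value $91885/196883$?
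\item Does property (T) survive when the duality defects of the other Fricke classes are adjoined?
\end{itemize}

\appendix

\section{The Graph on the $2A$ Involutions}\label{app:graph}

Let $A$ be the normalized adjacency operator of the graph of Section~\ref{sec:gap}. We show that its largest eigenvalue on functions of mean zero is $5/47$. This permutation representation was analyzed by Norton \cite{Nor}, and we claim no novelty for the value. The derivation below uses only tabulated data.

The operator $A$ commutes with $\bM$. The smallest irreducible representations of $\bM$ have dimensions $1$, $196883$ and $21296876$ \cite{ATLAS}. The trivial representation occurs once in $\mathbb C[\cI]$. So does $\mathbf{196883}$, because it restricts to the point stabilizer $2.\bB$ as $\mathbf1\oplus\mathbf{4371}\oplus\mathbf{96255}\oplus\mathbf{96256}$. Here $\bB$ is the Baby Monster.

The vector $a-\omega/48$ is orthogonal to $\omega$, so the function $b\mapsto\langle a-\omega/48,b\rangle$ lies in this copy of $\mathbf{196883}$. Comparing its value at the neighbors of $a$ with its value at $a$, we find from (I3) the eigenvalue
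\begin{equation}
\frac{\frac1{32}-\frac1{192}}{\frac14-\frac1{192}}=\frac5{47}\,.
\end{equation}

Any remaining eigenvalue $\nu$ satisfies $21296876\,\nu^4\le\Tr A^4$. We bound the trace using two sets of data.

First, $|\cI|<10^{20}$, and the stabilizer $2.\bB$ of $a$ has nine orbits on $\cI$. They are labeled by the class of $\eta_a\eta_b$, and their sizes $k_i$ are as follows, rounded down \cite{Nor,GMS}.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
class & stabilizer & size\\ \hline
$1A$ & $2.\bB$ & $1$\\
$2A$ & $2^2.{}^2E_6(2)$ & $27143910000$\\
$2B$ & $2^{2+22}.Co_2$ & $1.1\times10^{13}$\\
$3A$ & $Fi_{23}$ & $2.0\times10^{15}$\\
$3C$ & $Th$ & $9.1\times10^{16}$\\
$4A$ & $2^{1+22}.McL$ & $1.1\times10^{18}$\\
$4B$ & $2.F_4(2)$ & $1.2\times10^{18}$\\
$5A$ & $HN$ & $3.0\times10^{19}$\\
$6A$ & $2.Fi_{22}$ & $6.4\times10^{19}$\\ \hline
\end{tabular}
\end{center}

Second, the $k=27143910000$ neighbors of a vertex correspond to the preimages in $2.\bB$ of the $k/2$ $\{3,4\}$-transpositions of $\bB$. The products of a fixed transposition with all the transpositions fall into the classes $1A,2B,2C,3A,4B$ of $\bB$, with frequencies
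\begin{equation}
1\,,\quad 3968055\,,\quad 23113728\,,\quad 2370830336\,,\quad 11174042880\,.
\end{equation}
Elements of class $2C$ lift to elements of order 4 in $2.\bB$ \cite{Hig,ATLAS}.

Let $\pi_i$ be the probability that a two-step random walk from $a$ ends in the $i$-th orbit. Then
\begin{equation}
\Tr A^4=\sum_{a,b}A^2(a,b)^2=|\cI|\sum_i\frac{\pi_i^2}{k_i}\,.
\end{equation}
By vertex transitivity, we may compute $\pi_i$ by fixing the middle vertex of the walk and choosing its endpoints $a,b$ as independent neighbors. The product $\eta_a\eta_b$ then has order 1 with probability $1/k$. It has order 2 with probability at most $(1+2\cdot3968055)/k<3\times10^{-4}$. An element of order 3 in $\bB$ has exactly one lift of order 3, so the probability of order 3 is $2370830336/k<0.09$. In all other cases the orbit has more than $10^{18}$ points. Therefore
\begin{equation}
\Tr A^4<10^{20}\left[\frac1{(2.7\times10^{10})^2}+\frac{(3\times10^{-4})^2}{2.7\times10^{10}}+\frac{0.09^2}{2\times10^{15}}+\frac1{10^{18}}\right]<840\,.
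\end{equation}
This gives $\nu^4<10^{-4}$, and so $|\nu|<1/10<5/47$.

\section{An Intersection of Free Boson Subalgebras}\label{app:boson}

Here we prove \eqref{boson}. The left side contains $\omega$ and hence $\Vir$, so only the opposite inclusion is needed.

\subsection{Reduction to Differential Polynomials}

Identify $F$ with the polynomial ring in the variables $J_i^{(m)}=\partial^mJ_i$, where $m\ge0$ and $J=(J_1,\dots,J_{24})$ are orthonormal currents. The \emph{leading part} of a vector is its homogeneous component of highest polynomial degree. The \emph{order} of a polynomial is the highest $m$ that occurs in it.

Complete a real unit vector $u$ to an orthonormal basis, and denote the other basis vectors by $v$. Put
\begin{equation}
t_m=\tfrac12\,\partial^m(J\cdot J)\,,\qquad t^u_m=\tfrac12\,\partial^m(J_u^2)\,,\qquad R_u=\mathbb C[t^u_m,J_v^{(m)}]=\mathbb C[t_m,J_v^{(m)}]\,.
\end{equation}
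For $m\ge1$, we have $t_m=J\cdot J^{(m)}$ and $t^u_m=J_uJ_u^{(m)}$ up to terms of order less than $m$. Each of the two generating sets of $R_u$ is therefore algebraically independent.

The mode $L_{-m-2}$ of $\Vir_u$ acts as multiplication by $t^u_m/m!$, plus terms that do not raise the degree. So the standard ordered monomials spanning $\Vir_u\otimes F_{u^\perp}$ have leading parts proportional to distinct monomials in the $t^u_m$ and $J_v^{(m)}$. These cannot cancel, and every vector of $\Vir_u\otimes F_{u^\perp}$ has its leading part in $R_u$. In the same way, every nonzero homogeneous polynomial in the $t_m$ is the leading part of a vector of $\Vir$.

It now suffices to prove that
\begin{equation}\label{classical}
\bigcap_uR_u=\mathbb C[t_0,t_1,\dots]\,.
\end{equation}
Indeed, given a vector in the left side of \eqref{boson}, we can then subtract a vector of $\Vir$ with the same leading part and use induction on the degree.

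\subsection{Induction on the Order}

Let $P\in\bigcap_uR_u$ have order $m$. If $m=0$, then $P$ is a polynomial in $J$ invariant under every reflection, so it is a polynomial in $t_0$.

Let $m\ge1$, and express $P$ in the generators $t_n,J_v^{(n)}$ of $R_u$. For $n\ge1$, replacing $J_u^{(n)}$ by $t_n$ is an invertible affine change of the variables of order $n$, over the field of rational functions in the variables of lower order. Hence no generator with $n>m$ occurs, and the chain rule gives
\begin{equation}
\frac{\partial P}{\partial J_u^{(m)}}=J_u\,\frac{\partial P}{\partial t_m}\,.
\end{equation}
This holds for every $u$. At any real point with $J\neq0$, the gradient of $P$ with respect to $J^{(m)}$ is thus orthogonal to all $u\perp J$, and so it is parallel to $J$. It follows that $P$ is annihilated by the derivations
\begin{equation}
D_v=J_u\frac{\partial}{\partial J_v^{(m)}}-J_v\frac{\partial}{\partial J_u^{(m)}}\,.
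\end{equation}

Now $D_v$ sends $J_v^{(m)}$ to $J_u$ and annihilates every other generator with $n\le m$, including $t_m$. So no $J_v^{(m)}$ occurs in the expression for $P$. That is,
\begin{equation}
P=\sum_jt_m^{\,j}\,P_j\,,
\end{equation}
with $P_j\in R_u$ of order less than $m$. Since $t_m$ is transcendental over the polynomials of order less than $m$, the $P_j$ are uniquely determined by $P$ and do not depend on $u$. They lie in $\bigcap_uR_u$, and \eqref{classical} follows by induction on $m$.

\end{document}
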